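# A Short Analysis of Greedy Anchored Rectangle Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely many points are marked in the unit square, among them the origin. Each is to become the lower-left corner of a rectangle inside the square, and no two rectangles may overlap. How much area does a greedy choice secure?

Damerius, Kaaser, Kling, and Schneider proved that the algorithm TilePacking of Dumitrescu and Tóth always covers at least 39% of the square. Their proof packs geometric charging areas into a pentagon and then reshapes every tile through a long series of area-preserving transformations.

We give a short, self-contained proof with exactly the same constant, 0.3901…. A potential function replaces the packing argument. One convexity step and one inequality in two variables replace the transformations.

## 1 Introduction

An instance of *Lower-Left Anchored Rectangle Packing* (LLARP) is a finite set $P\subseteq\mathcal U:=[0,1)^2$ that contains the origin. A solution gives each $p\in P$ an axis-parallel rectangle in $\mathcal U$ with lower-left corner $p$, such that the rectangles have disjoint interiors. Its *coverage* is their total area.

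In 1969, Freedman [4] asked whether coverage $1/2$ is always possible. Points spread evenly over the diagonal show that no larger constant can be guaranteed. The first positive constant, 9.1%, is due to Dumitrescu and Tóth [3], who introduced the algorithm TilePacking for this purpose. Damerius, Kaaser, Kling, and Schneider [2] raised its guarantee to 39%. We know of no later improvement and of no other proof of their bound. This paper shows that the bound needs much less machinery.

### 1.1 Related Work

**Guarantees for TilePacking.** The algorithm cuts the square into staircase-shaped *tiles* and takes a largest rectangle from each. Previous analyses charge a tile to a region of the plane. Dumitrescu and Tóth [3] use trapezoids, and Hoeksma and Maat [5] reach 10.39% with parallelograms. Damerius et al. [2] use pairwise disjoint regions called *crowns*, and they determine the smallest possible ratio of crown area to tile area for every tile density. That determination is the hard part of their proof. In the arXiv version it takes thirteen lemmas in the appendix, on top of those in the main text.

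**Limitations and Variants.** There are instances on which TilePacking covers at most 43.3% [2]. We do not revisit that construction. Anchors at arbitrary corners and packings of squares are studied by Balas, Dumitrescu, and Tóth [1].

### 1.2 Our Contribution and Techniques

Let $\sigma$ be the positive solution of
$$2\sinh\sigma=\sigma+3 .$$
The function $2\sinh s-s$ is increasing, and evaluating it at the two bounds gives $1.55<\sigma<1.563$. We prove the main theorem of [2] with the exact constant obtained there.

**Theorem 1.** *On every instance, TilePacking has coverage at least $1/(1+\sigma)>0.3901$.*

We charge each tile a quadratic expression in the widths and heights of its stairs. The total charge is bounded by watching the staircase that separates assigned from unassigned area and measuring the pairs of positions at which it has equal height. This needs neither a disjointness argument nor general position.

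For a single tile, we prove just one *linear* inequality between its area, its charge, and its largest rectangle. Such an inequality does not require us to preserve the tile's area while deforming it. We can therefore move the corners one at a time until *all* of them lie on a hyperbola. The inequality then splits into one term per step, and these terms add up to at most a single integral.

Several ideas come from earlier work. Our charge is an algebraic version of the crown area of [2] (see Remark 4). The use of a tangent line, the extremal role of hyperbola-shaped tiles, and the use of second derivatives to move corners also come from [2]. The way we exploit the processing order is a form of the empty-triangle observation of [3]. Our contributions are the potential argument and the direct proof of the tangent inequality, which bypasses the tight bound for every density. No result of these papers is used in the proof.

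## 2 Preliminaries and Algorithm Description

We write $x(p),y(p)$ for the coordinates of a point $p$, and $|S|$ for the area of a set $S$. A point $q$ *dominates* $p$ if $x(q)\ge x(p)$ and $y(q)\ge y(p)$.

**The Algorithm.** TilePacking processes $P$ in order of non-increasing $x(p)+y(p)$, breaking ties arbitrarily. The *tile* of $p$ consists of the points of $\mathcal U$ that dominate $p$ but no earlier input point. Since the origin belongs to $P$, the set $\mathcal T$ of tiles partitions $\mathcal U$. In each tile $t$, the algorithm picks a largest rectangle with lower-left corner $p$. We denote its area by $A_t$, so the coverage is $A(\mathcal T):=\sum_{t\in\mathcal T}A_t$.

**The Frontier.** At any moment, the *frontier* is the non-increasing step function
$$\varphi(x):=\min\bigl(\{1\}\cup\{y(p') : p'\text{ already processed},\ x(p')\le x\}\bigr),\qquad x\in[0,1).$$
The unassigned part of $\mathcal U$ is the region strictly below its graph.

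Let $p$ be the next point. It dominates no earlier point, so $\varphi(x(p))>y(p)$. Its tile is the region $y(p)\le y<\varphi(x)$ over the non-empty interval
$$I:=\{x\in[x(p),1):\varphi(x)>y(p)\}.$$
Processing $p$ lowers $\varphi$ to $y(p)$ on $I$ and changes nothing elsewhere.

**Tile Coordinates.** Split $I$ into the maximal intervals $I_1,\dots,I_k$ on which $\varphi$ was constant before this update, from left to right. Then the tile is
$$t=p+\bigcup_{i=1}^k[0,x_i)\times[0,y_i),\qquad 0<x_1<\dots<x_k,\quad y_1>\dots>y_k>0 .$$
We call the points $(x_i,y_i)$ its *corners*. With $x_0:=0$ and $y_{k+1}:=0$, its *widths* and *heights* are $w_i:=x_i-x_{i-1}$ and $h_i:=y_i-y_{i+1}$. Thus $I_i$ has length $w_i$, and
$$|t|=\sum_{i=1}^k w_iy_i,\qquad A_t=\max_i x_iy_i .$$

## 3 A Linear Approach to the Lower Bound

Define the *charge* of a tile $t$ as
$$Q_t:=\sum_{i<j}(w_iw_j+h_ih_j)=\sum_{i=2}^k\bigl(x_{i-1}w_i+y_ih_{i-1}\bigr).\tag{1}$$
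We use the constants
$$\lambda:=2\cosh\sigma,\qquad M:=\lambda\sigma-2\sinh\sigma=(\lambda-1)\sigma-3 .$$
The theorem rests on an upper bound for the total charge and a lower bound for each single charge.

**Proposition 2.** *The tiles produced by TilePacking satisfy $\sum_{t\in\mathcal T}Q_t\le 1+2A(\mathcal T)$.*

**Proposition 3.** *Every tile $t$ satisfies $\lambda|t|\le Q_t+(\lambda+M)A_t$.*

*Proof of Theorem 1.* Sum Proposition 3 over all tiles, whose areas add up to $1$, and apply Proposition 2. This gives
$$\lambda-1\le(\lambda+M+2)\,A(\mathcal T)=(\lambda-1)(1+\sigma)\,A(\mathcal T).$$
Hence $A(\mathcal T)\ge 1/(1+\sigma)>1/2.563>0.3901$. ∎

We prove the two propositions in Sections 4 and 5.

## 4 Bounding the Total Charge

*Proof of Proposition 2.* Call a pair $(x,x')$ with $0\le x<x'<1$ *level* if $\varphi(x)=\varphi(x')<1$. Let $\Phi$ be the area of the set of level pairs. At the start $\varphi\equiv1$, so $\Phi=0$. At the end $\varphi\equiv 0$, so $\Phi=1/2$. Consider the step that processes a point $p$ and creates its tile $t$.

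*Pairs gained.* Afterward, all pairs within $I$ are level. Those in $I_i\times I_j$ with $i<j$ were not level before, and they have total area $\sum_{i<j}w_iw_j$.

*Pairs lost.* A pair $(x,x')$ that ceases to be level has exactly one member in $I$. Before the step, $\varphi$ exceeds $y(p)$ on $I$ and is at most $y(p)$ to the right of $I$. So $x$ lies to the left of $I$ and $x'\in I$. By monotonicity, the old frontier is constant on $[x,x']$. Thus $x'\in I_1$ and
$$\varphi(x)=y(p)+y_1<1 .$$
By the definition of $\varphi$, some earlier point $p'$ has $x(p')\le x$ and $y(p')=y(p)+y_1$. The processing order gives $x(p')+y(p')\ge x(p)+y(p)$, and therefore $x\ge x(p)-y_1$. All lost pairs thus lie in $[x(p)-y_1,\,x(p))\times I_1$, a set of area $y_1x_1\le A_t$.

So the step changes $\Phi$ by at least $\sum_{i<j}w_iw_j-A_t$. Summing over all steps yields
$$\sum_{t\in\mathcal T}\ \sum_{i<j}w_iw_j\le\tfrac12+A(\mathcal T).$$
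Exchanging the two coordinates respects the processing order and turns widths into heights. Hence the same bound holds for the heights, and adding the two bounds finishes the proof. ∎

**Remark 4.** In our notation, the crown of $t$ from [2] has area $|t|+\frac12(Q_t-x_1y_1-x_ky_k)$. Proposition 2 thus plays the role of the bound $3/2$ on the total crown area proved there. We do not use this identity.

## 5 Bounding the Charge of a Tile

Both sides of Proposition 3 are homogeneous of degree two, so we scale the tile to have $A_t=1$. Call a non-empty sequence of corners $(x_i,y_i)_{i=1}^k$ *admissible* if
$$0\le x_1\le\dots\le x_k,\qquad y_1>\dots>y_k>0,\qquad x_iy_i\le1\ \text{ for all } i .$$
Define $w_i$ and $h_i$ as before, and give the sequence the *value*
$$F:=\lambda\sum_{i}w_iy_i-\sum_{i<j}(w_iw_j+h_ih_j).$$
The corners of the scaled tile are admissible and have value $\lambda|t|-Q_t$. It therefore suffices to show that $F\le\lambda+M$ for all admissible sequences.

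### 5.1 Moving the Corners to the Hyperbola

**Lemma 5.** *For every admissible sequence there is an admissible sequence of at least the same value whose corners all satisfy $x_iy_i=1$.*

*Proof.* We use induction on $k$. If $k=1$, then $F=\lambda x_1y_1$, and we raise $x_1$ to $1/y_1$. Now let $k\ge2$.

Suppose that some $w_i$ is zero, and delete the $i$-th corner. This leaves $\sum_j w_jy_j$ and the sum of the products of widths unchanged. Among the heights, either $h_1$ disappears (if $i=1$), or $h_{i-1}$ and $h_i$ are replaced by their sum. Neither change increases the sum of the products of heights. So $F$ does not decrease, and the induction hypothesis applies.

Otherwise, regard $F$ as a function of a single $x_i$. By the second form in (1), it is a polynomial of degree at most two, in which $x_i^2$ has coefficient $1$ for $i<k$ and $0$ for $i=k$. In particular, it is convex. So we can move $x_i$ to an endpoint of its admissible range
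$$\bigl[\,x_{i-1},\ \min\{x_{i+1},1/y_i\}\,\bigr]\qquad(\text{where }x_{k+1}:=\infty)$$
without decreasing $F$. The move makes a width vanish or achieves $x_iy_i=1$. Perform it for $i=1,\dots,k$ in turn. If a width ever vanishes, we are in the previous case. If not, all corners end up on the hyperbola. ∎

### 5.2 The Value of a Single Step

Suppose that all corners lie on the hyperbola, so $y_i=1/x_i$ and $0<x_1<\dots<x_k$. Then $w_1y_1=1$. For $i\ge2$, writing $a=x_{i-1}$ and $b=x_i$, we have
$$w_iy_i=1-\frac ab,\qquad x_{i-1}w_i+y_ih_{i-1}=\Bigl(1-\frac ab\Bigr)\Bigl(ab+\frac1{ab}\Bigr).$$
Consequently,
$$F=\lambda+\sum_{i=2}^kV(x_{i-1},x_i),\qquad\text{where}\quad V(a,b):=\Bigl(1-\frac ab\Bigr)\Bigl(\lambda-ab-\frac1{ab}\Bigr).\tag{2}$$

An infinitesimal step at $x$ contributes $(\lambda-x^2-x^{-2})\,dx/x$. We will show that no step is worth more than the profitable infinitesimal steps it spans. To this end, let
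$$g(x):=\frac{\max\{0,\ \lambda-x^2-x^{-2}\}}{x},\qquad R:=e^{\sigma/2}.$$
Since $\lambda=R^2+R^{-2}$, the continuous function $g$ is positive exactly on $(1/R,R)$, and
$$\int_0^\infty g(x)\,dx=\lambda\sigma-2\sinh\sigma=M .\tag{3}$$
Moreover, $\sigma>1.55$ implies $\lambda>4.9$, so
$$M-(\lambda-2)=(\lambda-1)(\sigma-1)-2>3.9\cdot0.55-2>0 .\tag{4}$$

**Lemma 6.** *For all $0<a\le b$ we have $V(a,b)\le\int_a^b g(x)\,dx$.*

*Proof.* Let $D(a,b):=\int_a^bg(x)\,dx-V(a,b)$, and assume that $D$ takes a negative value.

Wherever $D<0$, we have $V>0$, hence $a<b$ and $R^{-2}<ab<R^2$. In particular, $a<R$ and $b>1/R$. We cannot have both $a\le1/R$ and $b\ge R$, because then (3) and (4) would give $D\ge M-(\lambda-2)>0$. So one of $a,b$ lies in $(1/R,R)$, and both lie in $[R^{-3},R^3]$.

By compactness, $D$ attains a negative global minimum at some point $(a,b)$, and $a<b$ there. Since $D(a,b)=D(1/b,1/a)$, we may assume that $a\in(1/R,R)$. Differentiating the expansion
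$$V(a,b)=\lambda-\frac{\lambda a}{b}-ab-\frac1{ab}+a^2+\frac1{b^2}$$
gives, near the minimum,
$$\frac{\partial D}{\partial a}=-g(a)-\frac{\partial V}{\partial a}=\Bigl(\frac1a-\frac1b\Bigr)\Bigl(ab+\frac1{a^2}-\lambda\Bigr).$$
At the minimum this derivative vanishes, so $\lambda=ab+a^{-2}$. The second derivative there is
$$\frac{\partial^2 D}{\partial a^2}=\Bigl(\frac1a-\frac1b\Bigr)\Bigl(b-\frac2{a^3}\Bigr),$$
and it must be non-negative. Hence $a^2b^2>a^3b\ge2$. Using $g\ge0$ and substituting $\lambda=ab+a^{-2}$, we now obtain
$$\frac{\partial D}{\partial b}\ \ge\ -\frac{\partial V}{\partial b}=a+\frac2{b^3}-\frac{\lambda a}{b^2}-\frac1{ab^2}=\frac{b-a}{b^2}\Bigl(ab-\frac2{ab}\Bigr)>0 .$$
This is impossible at a minimum. ∎

*Proof of Proposition 3.* By Lemma 5, it suffices to bound $F$ when all corners lie on the hyperbola. In that case, (2), Lemma 6, and (3) give
$$F=\lambda+\sum_{i=2}^kV(x_{i-1},x_i)\le\lambda+\int_{x_1}^{x_k}g(x)\,dx\le\lambda+M .\qquad ∎$$
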